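\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}

\title{Local proof systems for regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\loc}{loc}
\newcommand{\NC}{\mathrm{NC}^0}
\newcommand{\CC}{\mathrm{CC}^0}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\LDA}{\mathbf{LDA}}

\begin{document}
\maketitle

\begin{abstract}
A proof system for a language lists its words of length $n$ as the outputs of a map on bit strings, and its locality is the largest number of bits on which an output letter depends. We prove three results on the optimal locality for regular languages.
\begin{enumerate*}[label={(\arabic*)}]
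\item There is a regular language whose locality is $\Theta(\alpha(n))$, where $\alpha$ is the inverse Ackermann function.
\item Every language definable in two-variable logic with order and successor has locality $O(1)$, $\Theta(\alpha(n))$ or $\Theta(\log n)$, and one can decide which. For this class, this answers a question of Beyersdorff et al.\ on $\NC$ proof systems.
\item For an explicit family of regular languages outside this class, the same question is equivalent to the open problem of whether AND is in $\CC$.
\end{enumerate*}
\end{abstract}

\section{Introduction}

Given a language $L\subseteq\Sigma^*$, a \emph{proof system for $L$ at length $n$} is a map $F:\{0,1\}^m\to\Sigma^n$ whose image is exactly $L\cap\Sigma^n$. An input $z$ is regarded as a proof that $F(z)\in L$. No input may be rejected, so $F$ has to turn every faulty proof into some word of $L$. Beyersdorff et al.\ \cite{BDK} began the study of proof systems that do this with each output reading only a few inputs. Further constructions and lower bounds appear in \cite{KLMS,FLRS}. Here we consider how many inputs an output needs to read when $L$ is regular.

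A map is \emph{$k$-local} if each of its output letters is a function of at most $k$ input bits. The \emph{locality} $\loc_L(n)$ is the least $k$ such that $L$ has a $k$-local proof system at every length $n'\le n$ for which $L\cap\Sigma^{n'}\neq\emptyset$. A language has an \emph{$\NC$ proof system} if its locality is bounded. Coding letters by binary blocks of a fixed length changes the locality by at most a constant factor, so we allow any finite alphabet.

We write $A^{(y)}$ for the $y$-fold iterate of a function $A$. Set
\[
A_1(y)=2^y,\qquad A_{j+1}(y)=A_j^{(y)}(y),
\]
and let $\alpha(n)$ be the least $j\ge1$ with $A_j(j)\ge n$. The value $A_j(y)$ is non-decreasing in both $j$ and $y$, and $A_j(2)\ge j$.

\subsection{Proof systems of intermediate locality}

Two kinds of behaviour are known. A language accepted by a strongly connected nondeterministic automaton has bounded locality \cite{BDK}. At the other extreme, proof systems for $0^*10^*$ need circuits of depth $\Omega(\log\log n)$ \cite{BDK}. Krebs, Limaye, Mahajan and Sreenivasaiah \cite{KLMS} matched this depth for all regular languages. In their construction each output reads the labels along one branch of a binary tree, which gives
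\begin{equation}\label{eq:log}
\loc_L(n)=O(\log n)\quad\text{for every regular language }L.
\end{equation}
The following question was raised in \cite{BDK}, and its second part in \cite{KLMS}.

\begin{question}[\cite{BDK,KLMS}]\label{q:main}
Which regular languages have $\NC$ proof systems? Can this be decided from an automaton for the language?
\end{question}

We know of no earlier example of a regular language whose locality is unbounded but $o(\log n)$. Our first result shows that a simple language can miss having an $\NC$ proof system by a very small margin.

\begin{theorem}\label{thm:example}
The language $L_\alpha=0^*10^*\cup 0^*2\{0,1,2\}^*$ has locality $\Theta(\alpha(n))$.
\end{theorem}

\subsection{Proof systems for two-variable languages}

Theorem \ref{thm:example} is one case of a classification, which we state in terms of the syntactic morphism $h:\Sigma^*\to M$ of $L$. Let $P=h(L)$. The subsets of $M$ form a finite semigroup, so we may fix $d\ge1$ with $h(\Sigma^d)=h(\Sigma^{2d})$. The set $S=h(\Sigma^d)$ is the \emph{stable semigroup} of $L$. It satisfies $SS=S$.

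Write $S^1=S\cup\{1\}$. An element $a\in S$ is a \emph{factor} of $b$ if $b\in S^1aS^1$, and an element $r$ is \emph{regular} if $r\in rSr$. A \emph{pattern} is a tuple $(u,e,m,f,v)$ in which $u,v\in M$, the elements $e,f\in S$ are idempotent, $m\in eSf$ and $umv\in P$. It describes words of $L$ in which $m$ can slide between a run of $e$s and a run of $f$s. A regular element $r\in S$ with $urv\in P$ is called
\begin{itemize}
\item a \emph{repair} of the pattern if $r\in eSmSf$,
\item a \emph{left repair} if $r\in eSm$,
\item a \emph{right repair} if $r\in mSf$.
\end{itemize}
Since $m=emf$, left and right repairs are repairs. A missing repair gives a lower bound for any regular language.

\begin{theorem}\label{thm:lower}
Let $L$ be a regular language.
\begin{enumerate}[label=(\roman*)]
\item If some pattern has no repair, then $\loc_L(n)=\Omega(\log n)$.
\item If some pattern has no left repair, or some pattern has no right repair, then $\loc_L(n)=\Omega(\alpha(n))$.
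\end{enumerate}
\end{theorem}

A finite monoid $T$ belongs to $\DA$ if $\varepsilon s\varepsilon=\varepsilon$ whenever $s\in T$ and $\varepsilon\in TsT$ is idempotent. The semigroup $S$ belongs to $\LDA$ if the monoid $eSe$ belongs to $\DA$ for each idempotent $e\in S$. By work of Th\'erien and Wilke \cite{TW} (see also \cite{Almeida}), this holds whenever $L$ is definable in first-order logic with two variables, order and successor. In particular, it holds for all locally testable and all piecewise testable languages. In this class, missing repairs are the only obstructions.

\begin{theorem}\label{thm:upper}
Let $L$ be a regular language whose stable semigroup is in $\LDA$.
\begin{enumerate}[label=(\roman*)]
\item If every pattern has both a left repair and a right repair, then $\loc_L(n)=O(1)$.
\item If every pattern has a repair, then $\loc_L(n)=O(\alpha(n))$.
\end{enumerate}
\end{theorem}

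These conditions can be checked in the multiplication table of $M$. Combining Theorems \ref{thm:lower} and \ref{thm:upper} with (\ref{eq:log}) therefore gives the classification.

\begin{corollary}\label{cor:tri}
If the stable semigroup of $L$ is in $\LDA$, then $\loc_L(n)$ is $O(1)$, $\Theta(\alpha(n))$ or $\Theta(\log n)$. It is decidable which case holds.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:example}]
For $L_\alpha$ the letter $0$ maps to the identity. With $x=h(1)$ and $y=h(2)$ we have $S=M=\{1,x,x^2,y\}$ and $P=\{x,y\}$. Also $xy=x^2$, and $x^2s=x^2$ and $ys=y$ for all $s$. Hence $S\in\LDA$, and $x$ is the only element that is not regular.

If the middle entry $m$ of a pattern is regular, then $m$ is itself a left and a right repair. If $m=x$, then $e=f=1$, and either $u=v=1$ or $u=y$. In both cases $y=yx$ is a left repair. However, $(1,1,x,1,1)$ has no right repair, since the only regular element of $xS$ is $x^2\notin P$. Now apply part (ii) of Theorems \ref{thm:lower} and \ref{thm:upper}.
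\end{proof}

The criterion for bounded locality differs from the one proposed in \cite[Conjecture 1]{KLMS}, namely that $L$ be a finite union of languages $w_1L'w_2$, with $w_1,w_2$ words and $L'$ accepted by a strongly connected automaton. Indeed, let $L=L_\alpha\cup\{0,1,2\}^*20^*$, which is a two-variable language. Again only $h(1)$ is not regular, and every pattern with $m=h(1)$ has the left repair $h(21)$ and the right repair $h(12)$. So $L$ has bounded locality. If $L$ were such a union, then for large $j$ we could write $0^j10^j=w_1ww_2$, where $w$ contains the $1$, and strong connectivity would give a word $w_1ww'ww_2\in L$. This word has at least two non-zero letters, and the first and last of them are both $1$, which is impossible. Thus the conjectured criterion is false.

\subsection{Proof systems and programs over groups}

We do not answer Question \ref{q:main} for all regular languages, and our last result identifies an obstacle to doing so. Let $G$ be a non-trivial finite group. View a word over $G\times\{0,1\}$ as a sequence of group elements, some of which are \emph{marked}. Let $L_G$ be the regular language of words satisfying
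\[
\text{exactly one letter is marked}\iff\text{the group elements multiply to }1.
\]
We say that $G$ \emph{has short OR-programs} if there are constants $k$ and $C$ such that, for every $N\ge2$, some $k$-local map $\Phi:\{0,1\}^N\to G^\ell$ with $\ell\le N^C$ satisfies
\[
\Phi_1(y)\cdots\Phi_\ell(y)=1\iff y=0.
\]

\begin{theorem}\label{thm:groups}
The language $L_G$ has an $\NC$ proof system if and only if $G$ has short OR-programs.
\end{theorem}

Every non-solvable group has short OR-programs, by Barrington's theorem \cite{Barrington}. The group $\mathbb Z_2$ does not, because OR has degree $N$ over $\mathbb F_2$. For solvable groups in general, recall that $\CC$ consists of the functions computed by constant-depth, polynomial-size circuits of $\mathrm{MOD}_q$ gates, for some fixed $q$. These are exactly the functions computed by polynomial-length programs over finite solvable groups \cite{BST,MPT}. Such a program is a $1$-local map to $G^\ell$ whose product determines the value of the function. The class $\CC$ is closed under substituting functions of boundedly many bits for the inputs, so we obtain the following.

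\begin{corollary}
There is a solvable group $G$ for which $L_G$ has an $\NC$ proof system if and only if $\mathrm{AND}\in\CC$.
\end{corollary}

Whether $\mathrm{AND}\in\CC$ has been open since the work of Barrington, Straubing and Th\'erien \cite{BST}; see \cite{KS} for a recent account.

Section \ref{sec:lower} contains the proof of Theorem \ref{thm:lower}. The two parts of Theorem \ref{thm:upper} are proved in Sections \ref{sec:bounded} and \ref{sec:ack}, and Theorem \ref{thm:groups} in Section \ref{sec:groups}. Section \ref{sec:open} lists some open problems.

\section{Lower bounds for regular languages}\label{sec:lower}

We use one standard fact about finite semigroups (see \cite{Pin}): if two elements are factors of each other and one is regular, then so is the other. Throughout, $K=|S|+1$.

\begin{lemma}\label{lem:pump}
Every element of $S$ can be written as $pgq$ with $p,g,q\in S$ and $g$ idempotent. Moreover, if $s$ is a product of $K$ elements of $S$, each having $r$ as a factor, and $s$ is a factor of $r$, then $r$ is regular.
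\end{lemma}
\begin{proof}
In a product $s=s_1\cdots s_K$, two prefixes $s_1\cdots s_i$ and $s_1\cdots s_j$ with $i<j$ are equal. If $g$ is the idempotent power of $s_{i+1}\cdots s_j$, then $s=(s_1\cdots s_i)g(s_{i+1}\cdots s_K)$. As $S=SS$, this proves the first statement. In the second, $r$ is a factor of $g$, and $g$ is a factor of $s$ and hence of $r$. Since $g$ is regular, so is $r$.
\end{proof}

A family of sets $(D_i)_{i\in I}$ is a \emph{sunflower} if any element lying in two of the sets lies in all of them. When $I$ is a non-empty set of positive integers, we call the sunflower \emph{$c$-large} if $|I|\ge c\min I$. This is the largeness condition of Paris and Harrington, whose connection with Ackermann-type growth was developed by Ketonen and Solovay \cite{KeSo}. The next lemma is in that spirit. The partition in its statement is there for the induction.

\begin{lemma}\label{lem:sunflower}
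Let $c\ge2$, $w\ge0$ and $t\ge\max\{10,(w+1)c\}$ be integers. Let $D_1,\dots,D_N$ be sets of size at most $w$, and partition $\{1,\dots,N\}$ into at most $t$ classes. If no class contains the index set of a $c$-large sunflower, then $N<A_{2w+3}(t)$.
\end{lemma}
\begin{proof}
We use induction on $w$. Let $1=y_1<\dots<y_s$ be the minima of the classes and put $y_{s+1}=N+1$. Since $s\le t$, it is enough to show that
\[
y_{j+1}\le A_{2w+2}(Y),\qquad\text{where }Y=\max\{y_j,t\}.
\]
Note that the first $j$ classes cover $\{1,\dots,y_{j+1}-1\}$, and that $Y^3\le 2^Y$.

If $w=0$, each class indexes a sunflower, so the $i$th class has fewer than $cy_i$ elements. Hence $y_{j+1}\le jcy_j\le Y^3\le A_2(Y)$.

Suppose $w\ge1$, and consider a class with minimum $y$. Take a maximal subset $I$ of the class which contains $y$ and indexes pairwise disjoint sets. This is a sunflower, so $|I|<cy$. Every other set in the class meets $U=\bigcup_{i\in I}D_i$. Give each $i\in I$ a class of its own and replace $D_i$ by the empty set. Classify each remaining index $i$ by a chosen element of $D_i\cap U$, and delete that element from $D_i$. This splits the class into at most $(w+1)cy$ classes. The new sets have size at most $w-1$, and no new class contains a $c$-large sunflower.

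Doing this for the first $j$ classes partitions $\{1,\dots,y_{j+1}-1\}$ into at most $Y^3\le A_{2w+1}(Y)$ classes. By induction,
\[
y_{j+1}\le A_{2w+1}(A_{2w+1}(Y))\le A_{2w+2}(Y).\qedhere
\]
\end{proof}

A \emph{literal} prescribes the value of one input bit, and a set of literals is \emph{consistent} if some input satisfies them all. The \emph{certificate} of an input $z$ for a set of output positions consists of the literals satisfied by $z$ on the bits that those positions read. Any input satisfying it produces the same letters as $z$ in those positions.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $(u,e,m,f,v)$ be the offending pattern. In part (ii) we may assume, by symmetry, that it has no right repair. Let $R$ be the set of $r$ with $urv\in P$ that lie in $eSmSf$ for part (i), or in $mSf$ for part (ii). Then $m\in R$, and no element of $R$ is regular. Choose $r\in R$ with $|S^1rS^1|$ as small as possible. Any $s\in R$ having $r$ as a factor is then a factor of $r$. By Lemma \ref{lem:pump},
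\begin{equation}\label{eq:few}
\text{no element of $R$ lies in }(S^1rS^1)^K.
\end{equation}

Fix words $U$ and $V$ with images $u$ and $v$, and for $s\in S$ fix a word $[s]\in\Sigma^d$ with image $s$. The words
\[
W_i=U\,[e]^i\,[r]\,[f]^{N+1-i}\,V\qquad(1\le i\le N)
\]
all lie in $L$ and have the same length. Take $N$ as large as possible so that this length is at most $n$; thus $N=\Theta(n)$. We call the positions occupied by the displayed $[r]$ in $W_i$ \emph{window $i$}.

Let $F$ be a $k$-local proof system at this length, with $k\ge1$, and choose inputs $z_i$ with $F(z_i)=W_i$. Let $D_i$ be the certificate of $z_i$ for the prefix $U[e]$, window $i$ and the suffix $[f]V$. Then $|D_i|\le w$, where $w=(|U|+|V|+3d)k$.

For part (i), suppose that some input satisfies $K$ of the sets $D_i$. Its output starts with $U[e]$, ends with $[f]V$ and has $[r]$ in $K$ windows. The output is in $L$, so the image of the part between $U$ and $V$ lies in $R$. This contradicts (\ref{eq:few}). A uniformly random input satisfies each $D_i$ with probability at least $2^{-w}$, and so $N2^{-w}<K$. Hence $k=\Omega(\log n)$.

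For part (ii), set $c=(K+1)(w+1)$.

\begin{claim}
The sets $D_1,\dots,D_N$ contain no $c$-large sunflower.
\end{claim}
\begin{proof}
Suppose that $(D_j)_{j\in I}$ is one, and let $i=\min I$. Let $E$ be the certificate of $z_i$ for the whole prefix $U[e]^i[r]$ and the suffix $[f]V$. Then $D_i\subseteq E$ and $|E|\le wi$.

We add to $E$, one at a time, $K-1$ further sets of the sunflower while keeping it consistent. If a literal of $D_j$ contradicts $E$, then it is not in $D_i$, so it lies in no other set of the sunflower. At each step, therefore, at most $|E|\le wi+Kw$ indices are blocked, and fewer than $K$ have been used. Since $|I|\ge ci>wi+Kw+K$, we can always continue.

An input satisfying the final set $E$ gives a word of $L$ that starts with $U[e]^i[r]$, ends with $[f]V$ and has $[r]$ in $K$ windows. The image of the part between $U$ and $V$ lies in $rS^1f\subseteq mSf$, and hence in $R$. This contradicts (\ref{eq:few}).
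\end{proof}

By Lemma \ref{lem:sunflower}, $N<A_{2w+3}(t)$ for some $t=O(k^2)$. Choose $j=O(k)$ with $j\ge2w+4$ and $2^j\ge t$. For large $n$ we have
\[
n\le 2^N\le A_{j-1}^{(3)}(j)\le A_j(j),
\]
and so $\alpha(n)=O(k)$.
\end{proof}

\section{Proof systems of bounded locality}\label{sec:bounded}

In the constructions, to \emph{guess} an element of a non-empty set of size at most $2^b$ means to apply a fixed surjection to $b$ fresh input bits. The set may depend on earlier guesses. A \emph{global} guess is one that every output reads.

It is convenient to generate sequences in $S$ rather than words. A \emph{chain of length $J$ from $e_0$ to $e_J$} is a sequence $(e_0,s_1,e_1,\dots,s_J,e_J)$ in which each $e_j\in S$ is idempotent and $s_j\in e_{j-1}Se_j$. Its \emph{terms} are the $s_j$, and its \emph{product} is $s_1\cdots s_J$. For $u,v\in M$, let $\mathcal C_N(u,v)$ be the set of chains of length $2N$ whose product $s$ satisfies $usv\in P$.

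\begin{lemma}\label{lem:chains}
Let $n=(2N+1)d+\rho$, where $N\ge1$ and $0\le\rho<2d$. If each non-empty set $\mathcal C_N(u,v)$ is the image of a $k$-local map, then $L\cap\Sigma^n$ is empty or is the image of an $O(k+1)$-local map.
\end{lemma}
\begin{proof}
Globally guess $p_0,q_{2N}\in S$ and $V\in\Sigma^\rho$ such that $\mathcal C_N(p_0,q_{2N}h(V))$ is non-empty, and generate a chain in this set. For $1\le j\le 2N$, guess a pair $q_{j-1},p_j\in S$ with $e_{j-1}q_{j-1}p_je_j=s_j$. One such pair is $s_j,e_j$. For $0\le j\le 2N$, guess $X_j\in\Sigma^d$ with $h(X_j)=p_je_jq_j$. Output $X_0\cdots X_{2N}V$.

This word has image $p_0s_1\cdots s_{2N}q_{2N}h(V)\in P$. Conversely, any word of $L\cap\Sigma^n$ arises in this way, because Lemma \ref{lem:pump} lets us write the image of each block $X_j$ as $p_je_jq_j$.
\end{proof}

From now on we fix $u$, $v$ and $N$ with $\mathcal C_N(u,v)\ne\emptyset$, and read chains from both ends towards the middle. We write the terms as $a_1,\dots,a_N,b_N,\dots,b_1$, where
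\[
a_i\in e_{i-1}Se_i,\qquad b_i\in f_iSf_{i-1},\qquad e_N=f_N=g.
\]
\emph{Position $i$} is responsible for both $a_i$ and $b_i$.

Suppose that $e$ and $f$ are idempotent and $r\in eSf$ is regular. We can choose $\bar r\in fSe$ with $r\bar rr=r$. Then
\[
\lambda=r\bar r\in eSe\qquad\text{and}\qquad\mu=\bar rr\in fSf
\]
are idempotent, and $\bar r$, $\lambda$ and $\mu$ are factors of $r$. The following lemma is our only use of the hypothesis $S\in\LDA$.

\begin{lemma}\label{lem:absorb}
Let $S\in\LDA$, and let $r$, $\lambda$ and $\mu$ be as above. If $s$ is the product of a chain from $e$ to $f$ whose terms are all factors of $r$, then $\lambda s\mu=r$.
\end{lemma}
\begin{proof}
Append the term $\bar r$ to get a chain $(e_0,s_1,\dots,s_J,e_J)$ from $e$ to $e$. We show by induction that $\lambda\in\lambda s_1\cdots s_iS$ for each $i$. This is clear for $i=0$.

Let $x=\lambda s_1\cdots s_{i-1}$ and $e'=e_{i-1}$, and suppose that $\lambda=xz$. We may take $z\in e'S$. Then $\varepsilon=zx$ is an idempotent of $e'Se'$, and $x\varepsilon=x$. As $\varepsilon=z\lambda x$ has $r$ as a factor, we can write $\varepsilon=ps_iq$ with $p,q\in S^1$. Thus $\varepsilon=(e'pe')(s_iqe')$, with both brackets in $e'Se'$. This monoid is in $\DA$, so $\varepsilon s_iq\varepsilon=\varepsilon$. It follows that
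\[
xs_i(q\varepsilon z)=x\varepsilon s_iq\varepsilon z=x\varepsilon z=\lambda,
\]
which completes the induction.

Taking $i=J$ gives $\lambda\in\lambda(s\bar r)(eSe)$. Since $eSe\in\DA$, we get $\lambda s\bar r\lambda=\lambda$. Hence $\lambda s\mu=\lambda s\bar r\lambda r=\lambda r=r$.
\end{proof}

Next we combine left and right repairs into an insertion in the middle.

\begin{lemma}\label{lem:middle}
Suppose that every pattern has both a left and a right repair. Let $e,g,f\in S$ be idempotent, and let $a\in eSg$ and $b\in gSf$ satisfy $uabv\in P$. Then there is a regular $r\in aSb$ with $urv\in P$.
\end{lemma}
\begin{proof}
Call $(a',b')$ \emph{admissible} if $a'\in aSg$, $b'\in gSb$ and $ua'b'v\in P$. The pair $(a,b)$ is admissible. Choose an admissible pair minimising $|S^1a'S^1|+|S^1b'S^1|$.

If $a''$ is a right repair of $(u,e,a',g,b'v)$, then $(a'',b')$ is admissible. By minimality, $a'$ and $a''$ are factors of each other, so $a'$ is regular. Symmetrically, $b'$ is regular, say $b'=b'yb'$. The pair $(a'b'yg,b')$ has product $a'b'$, so it is admissible too. By minimality, $a'b'yg$ is a factor of $a'$. Therefore $a'$ and $a'b'$ are factors of each other, and we may take $r=a'b'$.
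\end{proof}

The construction below guesses a run and patches each wrong step, as is done for strongly connected automata in \cite{BDK}. Here each patch is made on both sides of the middle at once.

\begin{proof}[Proof of Theorem \ref{thm:upper}(i)]
By Lemma \ref{lem:chains}, it suffices to generate $\mathcal C_N(u,v)$ with bounded locality. Globally guess idempotents $e,g,f$ and elements $a\in eSg$ and $b\in gSf$ with $uabv\in P$. Take $r$ from Lemma \ref{lem:middle}, with its idempotents $\lambda\in aS$ and $\mu\in Sb$. Lemma \ref{lem:absorb} gives $\lambda ab\mu=r$.

For $0<i<N$, guess idempotents $e_i,f_i$ together with $p_i\in eSe_i$ and $q_i\in f_iSf$ such that $a\in p_iS$ and $b\in Sq_i$. At the ends, set
\[
e_0=p_0=e,\quad f_0=q_0=f,\quad e_N=f_N=g,\quad p_N=a,\quad q_N=b.
\]
Position $i$ guesses $a_i\in e_{i-1}Se_i$ and $b_i\in f_iSf_{i-1}$, and outputs them if $p_{i-1}a_i=p_i$ and $b_iq_{i-1}=q_i$. Otherwise we say that it \emph{fails}. Since $\lambda\in p_{i-1}S$ and $\mu\in Sq_{i-1}$, we can fix $x\in e_{i-1}Se$ and $y\in fSf_{i-1}$ with $p_{i-1}x=\lambda$ and $yq_{i-1}=\mu$. A failing position outputs $xp_i$ and $q_iy$ instead.

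The output is always a chain, and each entry depends on $O(1)$ bits. Suppose that $j$ of the first $i$ positions fail. By induction, the first $i$ terms multiply to $\lambda^jp_i$ and the last $i$ terms to $q_i\mu^j$. The product of the chain is therefore $ab$ or $\lambda ab\mu=r$, so the chain is in $\mathcal C_N(u,v)$. Each chain in this set is obtained by guessing its own idempotents, terms and partial products.
\end{proof}

\section{Proof systems of inverse Ackermann locality}\label{sec:ack}

We first describe the construction informally for $L_\alpha$.

\begin{proof}[Sketch proof of Theorem \ref{thm:upper}(ii)]
To produce the words in $0^*10^*$, we guess a run of an automaton. A faulty run may produce several 1s, and we can still stay in $L_\alpha$ by writing a 2 before the first of them. The difficulty is that the first 1 may be at an early position $p$. Only $O(p)$ local tests can then be reported in time, while the fault may be anywhere.

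We arrange the tests in a tree of intervals. An interval starting at $p$ has about $p$ children. The guesses at the ends of its children are tested against each other, and a failure is reported before $p$. Each position also reads the guesses made by its ancestors and obeys them, which limits the damage caused by a fault lower in the tree. As the number of children grows with the starting point, $O(\alpha(n))$ levels cover $n$ positions.
\end{proof}

Interval trees, and the idea of reporting a fault elsewhere in the word, both occur in \cite{KLMS}. Recursions of this shape are a familiar source of inverse Ackermann bounds; see for example \cite{AS}.

\begin{proof}[Proof of Theorem \ref{thm:upper}(ii)]
Let $H=\max\{2,\alpha(N)\}$. By Lemma \ref{lem:chains}, it suffices to generate $\mathcal C_N(u,v)$ with locality $O(H)$. If $N\le 2H$ we guess the whole chain globally, so assume that $N>2H$.

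For each pattern $\sigma$, fix a repair $r(\sigma)$ and the associated elements $\bar r(\sigma)$, $\lambda(\sigma)$ and $\mu(\sigma)$. We define a directed graph on the patterns. There is an arc labelled $(a,b)$ from $\sigma=(x,e,m,f,y)$ to $\sigma'=(x',e',m',f',y')$ if
\[
a\in eSe',\quad b\in f'Sf,\quad x'=xa,\quad y'=by,\quad m=a\,r(\sigma')\,b.
\]
Write $\sigma\leadsto\sigma'$ if there is a walk, possibly of length zero, from $\sigma$ to $\sigma'$. Along an arc, $a$, $b$ and $r(\sigma')$ are factors of $m$, and hence of $r(\sigma)$. In particular,
\begin{equation}\label{eq:factor}
\sigma\leadsto\sigma'\quad\Longrightarrow\quad r(\sigma')\text{ is a factor of }r(\sigma).
\end{equation}

Call a walk $\sigma_0,\dots,\sigma_N$ \emph{full} if $\sigma_0$ has first entry $u$ and last entry $v$, and $\sigma_N$ has the form $(x,g,g,g,y)$. Its labels $(a_i,b_i)$, together with the idempotents of its patterns, form a chain in $\mathcal C_N(u,v)$. Every chain in this set comes from a full walk. To see this, put $x_i=ua_1\cdots a_i$ and $y_i=b_i\cdots b_1v$, and define $\sigma_i=(x_i,e_i,m_i,f_i,y_i)$ backwards by $m_N=g$ and $m_{i-1}=a_i\,r(\sigma_i)\,b_i$. These are patterns, because $x_{i-1}m_{i-1}y_{i-1}=x_i\,r(\sigma_i)\,y_i\in P$.

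We now build the tree. For $p\ge2H$, define
\[
R_0(p)=p+1,\qquad R_{l+1}(p)=R_l^{(\lfloor p/H\rfloor)}(p).
\]
A node of level $l$ starting at $p$ is the interval $[p,R_l(p)]$. If $l\ge1$, its children are the $\lfloor p/H\rfloor\ge2$ consecutive nodes of level $l-1$ into which it divides. The root has level $2H+2$ and starts at $2H$.

\begin{claim}\label{claim:tree}
The root contains $[2H,N]$. For each $p\ge 2H$, at most $5p$ nodes have a parent that starts at or before $p$.
\end{claim}
\begin{proof}
Each $R_l$ is increasing, and $R_l(p)\ge p+2^l$. In particular, $R_H(p)\ge p+H$. For integers $y\ge2$ this gives $R_{H+1}(Hy)\ge2Hy$, and then $R_{H+2}(Hy)\ge H2^y$. By induction, $R_{H+1+j}(Hy)\ge HA_j(y)$ for all $j\ge1$. Hence
\[
R_{2H+2}(2H)\ge A_{H+1}(2)=A_H(A_H(2))\ge A_H(H)\ge N.
\]

At most $p+p/2+\dots\le2p$ nodes are contained in $[2H,p]$, and these include the children of all nodes ending at or before $p$. On each level, at most one node starts at or before $p$ and ends after $p$. Such a node has at most $p/H$ children, so these nodes contribute at most $(2H+2)p/H\le3p$ more.
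\end{proof}

Delete the nodes that start at or after $N$, and cut off the others at $N$. List the non-root nodes in order of the starting points of their parents, and assign the $j$th node to position $\lceil j/5\rceil$. Each position receives at most five nodes. By Claim \ref{claim:tree}, a node whose parent starts at $p$ is assigned to a position at most $p$.

For $2H<j<N$, let $\tau(j)$ be the highest node ending at $j$, and let $\pi(j)<j$ be the start of its parent. If $\pi(j)>2H$, then $\pi(j)$ is the end of a node on the same level as that parent, so $\tau(\pi(j))$ has a higher level than $\tau(j)$. Thus iterating $\pi$ reaches $2H$ within $2H+2$ steps.

The map is defined in four steps.
\begin{enumerate}
\item Globally guess the first $2H$ arcs, with their labels, and the last pattern $\sigma_N$ of some full walk. This takes $O(H)$ bits, and it fixes $\sigma_0,\dots,\sigma_{2H}$ and $g$.

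\item For $2H<j<N$, guess a pattern $\sigma$. Set $\sigma_j=\sigma$ if $\sigma_{\pi(j)}\leadsto\sigma\leadsto\sigma_N$, and set $\sigma_j=\sigma_{\pi(j)}$ otherwise. Then $\sigma_j\leadsto\sigma_N$ for every $j$. The idempotents $e_j$ and $f_j$ of the output are those of $\sigma_j$.

\item For $2H<j\le N$, guess a pair $(a_j,b_j)\in S\times S$. The leaf $[j-1,j]$ \emph{passes} if this pair labels an arc from $\sigma_{j-1}$ to $\sigma_j$. Any other non-root node $[i,j]$ \emph{passes} if $\sigma_i\leadsto\sigma_j$. A position is \emph{alarmed} if some node assigned to it does not pass.

\item If the leaf $[j-1,j]$ does not pass, replace $(a_j,b_j)$ by the pair in (\ref{eq:connect}) below. Position $j$ then outputs $a_j\lambda(\sigma_j)$ and $\mu(\sigma_j)b_j$ if it is alarmed, and $a_j$ and $b_j$ if it is not.
\end{enumerate}
To define the replacement pair, note that $g$ is a factor of each $r(\sigma_j)$, by (\ref{eq:factor}). So we can write $r(\sigma_j)=p_jq_j$, where $p_j\in e_jSg$ and $q_j\in gSf_j$ depend only on $\sigma_j$ and $g$. We use
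\begin{equation}\label{eq:connect}
a_j=p_{j-1}\cdot q_j\bar r(\sigma_j),\qquad b_j=\bar r(\sigma_j)p_j\cdot q_{j-1}.
\end{equation}
Each of these is the product of a two-term chain through $g$ with the required end idempotents. Since $r(\sigma_j)=p_jq_j\bar r(\sigma_j)p_jq_j$, each of the four terms is a factor of $r(\sigma_{j-1})$ or of $r(\sigma_j)$.

The output is always a chain. Each $\sigma_j$ is determined by the global guess and the guesses at $j,\pi(j),\pi(\pi(j)),\dots$, which involve $O(H)$ bits. A position needs only boundedly many of the $\sigma_j$ and of the guessed pairs, so the map is $O(H)$-local.

If the guesses follow a full walk, then every non-root node passes and we output the chain of that walk. So the image contains $\mathcal C_N(u,v)$. Conversely, if every non-root node passes, then $\sigma_0,\dots,\sigma_N$ is a full walk and the output is in $\mathcal C_N(u,v)$. It remains to treat an input on which some node does not pass. Let $p$ be the least starting point of the parent of such a node.

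\begin{claim}\label{claim:reach}
The pairs $(a_1,b_1),\dots,(a_p,b_p)$ label a walk $\sigma_0,\dots,\sigma_p$, and $\sigma_p\leadsto\sigma_j$ for all $p\le j\le N$.
\end{claim}
\begin{proof}
Every leaf ending at or before $p$ has a parent that starts before $p$, so it passes. Together with the first step of the construction, this proves the first statement.

The second statement is clear for $j=p$ and $j=N$. For $p<j<N$ we use induction on $j$. If $\pi(j)\ge p$, then $\sigma_p\leadsto\sigma_{\pi(j)}\leadsto\sigma_j$. Suppose that $\pi(j)<p$. The nodes ending at $j$ form a branch from the leaf $[j-1,j]$ up to $\tau(j)$. Let $[i,j]$ be the highest of them with $i\ge p$. Its parent starts before $p$, so it passes. Hence $\sigma_p\leadsto\sigma_i\leadsto\sigma_j$.
\end{proof}

Let $i$ be the first alarmed position. Our assignment of nodes to positions ensures that $i\le p$. Write $\sigma_i=(x,e_i,m,f_i,y)$. By Claim \ref{claim:reach}, multiplying the product of the output by $u$ on the left and by $v$ on the right gives
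\[
x\,\lambda(\sigma_i)\,s\,\mu(\sigma_i)\,y,
\]
where $s$ is the product of the terms output by positions $i+1,\dots,N$.

The claim also gives $\sigma_i\leadsto\sigma_j$ for every $j\ge i$, so each such $r(\sigma_j)$ is a factor of $r(\sigma_i)$. A term output by a position $j>i$ is built from a label of an arc leaving $\sigma_{j-1}$, or from the terms in (\ref{eq:connect}), together possibly with $\lambda(\sigma_j)$ or $\mu(\sigma_j)$. All of these are factors of $r(\sigma_{j-1})$ or of $r(\sigma_j)$. Thus $s$ is the product of a chain from $e_i$ to $f_i$ whose terms are factors of $r(\sigma_i)$. By Lemma \ref{lem:absorb},
\[
x\,\lambda(\sigma_i)\,s\,\mu(\sigma_i)\,y=x\,r(\sigma_i)\,y\in P,
\]
and the output lies in $\mathcal C_N(u,v)$.
\end{proof}

\section{Proof systems and programs over groups}\label{sec:groups}

We need two known results. The first is that the binary words with at least two 1s have an $\NC$ proof system \cite{BDK}. The second is the sunflower lemma of Erd\H{o}s and Rado \cite{ER}, in the following form: any list of more than $(k+1)!\,N^{k+1}$ sets of size at most $k$ contains a sunflower with $N+1$ members. Repeated sets are allowed here, since each set can be padded to size $k+1$ with elements of its own.

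\begin{proof}[Proof of Theorem \ref{thm:groups}]
Suppose that $L_G$ has $k$-local proof systems at all lengths. Given $N$, let $F$ be the system at length $n=2^k((k+1)!\,N^{k+1}+1)$. For each $i$, choose an input $z_i$ whose output has its only mark at position $i$, and let $D_i$ be the certificate of $z_i$ for that position. By averaging, some input satisfies at least $n2^{-k}$ of the $D_i$. Among these we find a sunflower $D_{i_0},D_{i_1},\dots,D_{i_N}$, and its union is consistent.

For $y\in\{0,1\}^N$, obtain $z(y)$ from $z_{i_0}$ by imposing $D_{i_j}$ for each $j$ with $y_j=1$. A literal that changes $z_{i_0}$ is not in $D_{i_0}$, so it lies in only one member of the sunflower. Each bit of $z(y)$ therefore depends on at most one bit of $y$, and $y\mapsto F(z(y))$ is $k$-local. The output has one mark if $y=0$, and at least two marks otherwise. It always lies in $L_G$, so its group elements multiply to $1$ exactly when $y=0$. As $n$ is polynomial in $N$, the group $G$ has short OR-programs.

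Conversely, suppose that $G$ has short OR-programs with constants $k$ and $C$, and let $n$ be large. The words of $L_G$ that do not have exactly one mark are easy to generate. We take the group elements $g_{i-1}^{-1}g_i$, where $g_0=1$ and the other $g_i$ are guessed subject to $g_n\ne1$. Independently, we mark either no letters or at least two. It is now enough to find a map of bounded locality whose image lies in $L_G$ and contains all words of $L_G$ of length $n$ with one mark, since a global bit can choose between the two maps.

Let $c>C$ be an integer and let $B=\lfloor n^{1/c}\rfloor$. Cover the $n$ positions by at most $2^c$ sets of size $B^c$. Guess one of them globally, and identify it with $\{1,\dots,B\}^c$. For each $l\le c$, guess a row of bits
\[
0=s_{l,0},\ s_{l,1},\ \dots,\ s_{l,B}=1.
\]
Mark the position $(j_1,\dots,j_c)$ if $s_{l,j_l-1}<s_{l,j_l}$ for every $l$. Each row has an ascent, and it has exactly one if and only if it has no descent. So there is exactly one mark if and only if all $cB$ descent indicators are zero.

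Feed these indicators into an OR-program $\Phi$. Its length is at most $(cB)^C\le n$, and we pad it with identity elements to length $n$. Set $g_0=g_n=1$, guess $g_1,\dots,g_{n-1}\in G$, and let the $i$th group element of the output be $g_{i-1}^{-1}\Phi_ig_i$. The product is $\Phi_1\cdots\Phi_n$, which equals $1$ precisely when there is one mark. Hence the output is in $L_G$. As the $g_i$ vary we obtain every sequence with this product, so every word of $L_G$ with one mark occurs. Each letter depends on $O(1)$ bits.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorem \ref{thm:upper} needs some hypothesis on $S$. Every pattern of $L_{\mathbb Z_2}$ can be repaired on either side by adding suitable marked letters, yet this language has unbounded locality by Theorem \ref{thm:groups}. The languages $L_G$ are not star-free, so the following case of Question \ref{q:main} may be within reach.

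\begin{problem}
Is it decidable whether a star-free language has an $\NC$ proof system?
\end{problem}

It would also be good to know whether programs over solvable groups are the only obstacle in general.

\begin{problem}
Assuming $\mathrm{AND}\notin\CC$, is it decidable whether a regular language has an $\NC$ proof system?
\end{problem}

Finally, Corollary \ref{cor:tri} exhibits two gaps in the possible growth rates. We do not know whether either persists for all regular languages.

\begin{problem}
Is there a regular language whose locality is unbounded but $o(\alpha(n))$? Is there one whose locality is $\omega(\alpha(n))$ and $o(\log n)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Almeida}
J.~Almeida. A syntactical proof of locality of DA. \emph{International Journal of Algebra and Computation}, 6:165--177, 1996.

\bibitem{AS}
N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries. Technical Report 71/87, Tel Aviv University, 1987.

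\bibitem{Barrington}
D.~A. Barrington. Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathrm{NC}^1$. \emph{Journal of Computer and System Sciences}, 38:150--164, 1989.

\bibitem{BST}
D.~A.~M. Barrington, H.~Straubing and D.~Th\'erien. Non-uniform automata over groups. \emph{Information and Computation}, 89:109--132, 1990.

\bibitem{BDK}
O.~Beyersdorff, S.~Datta, A.~Krebs, M.~Mahajan, G.~Scharfenberger-Fabian, K.~Sreenivasaiah, M.~Thomas and H.~Vollmer. Verifying proofs in constant depth. \emph{ACM Transactions on Computation Theory}, 5(1), Article 2, 2013.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{Journal of the London Mathematical Society}, 35:85--90, 1960.

\bibitem{FLRS}
Y.~Filmus, I.~Leigh, A.~Riazanov and D.~Sokolov. Sampling and certifying symmetric functions. In \emph{Proceedings of APPROX/RANDOM}, 2023.

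\bibitem{KeSo}
J.~Ketonen and R.~Solovay. Rapidly growing Ramsey functions. \emph{Annals of Mathematics}, 113:267--314, 1981.

\bibitem{KLMS}
A.~Krebs, N.~Limaye, M.~Mahajan and K.~Sreenivasaiah. Small depth proof systems. In \emph{Proceedings of MFCS}, 2013. arXiv:1307.4897.

\bibitem{KS}
V.~Krishan and J.~Sarma. On $\CC$ lower bounds for AND via torus polynomials. arXiv:2607.10236, 2026.

\bibitem{MPT}
P.~McKenzie, P.~P\'eladeau and D.~Th\'erien. $\mathrm{NC}^1$: the automata-theoretic viewpoint. \emph{Computational Complexity}, 1:330--359, 1991.

\bibitem{Pin}
J.-\'E. Pin. \emph{Varieties of Formal Languages}. Plenum, 1986.

\bibitem{TW}
D.~Th\'erien and T.~Wilke. Over words, two variables are as powerful as one quantifier alternation. In \emph{Proceedings of STOC}, pages 234--240, 1998.

\end{thebibliography}

\end{document}
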